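\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Information Design in Optimal Auctions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer chooses independent signals for buyers with binary values, and the seller responds with an optimal auction. \citet{CY} showed that the seller-worst and the buyer-optimal symmetric signal distributions are unique and truncated Pareto, the latter possibly with an atom at zero. We prove both theorems by one short argument, for every prior mean and every number of buyers, including uniqueness and all the threshold regimes. A pointwise bound on the quantile function bounds the designer's Lagrangian by the maximum of a function of one variable. By Rolle's theorem, that function has at most one positive maximizer, and the case of equality identifies the optimum. The proof needs no existence theorem, no reduction to regular distributions, and no calculus of variations.
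\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} information design; optimal auction; quantile function; truncated Pareto distribution; weak duality.}

\section{Introduction}

Suppose that $n$ buyers compete for one object, which each of them values at $1$ with probability $p$ and at $0$ otherwise. A buyer learns about his value only through a private signal. The seller knows how the signals are distributed and runs the optimal auction of \citet{Myerson}. Which signal distribution leaves her the least revenue, and which leaves the buyers the most surplus?

With one buyer, \citet{RS} show that an equal-revenue distribution answers both questions. \citet{CY} solve both problems for every $n$ and find that the answers can differ. Each solution is a truncated Pareto distribution, whose virtual value is a constant $k$ below the top signal. The constant is positive when $p$ exceeds a threshold, and the buyer-optimal distribution has an atom at zero when $p$ falls below another threshold. These are their Theorems 1 and 2, and our purpose is to give them a simpler proof.\footnote{Result numbers refer to the October 2022 version of arXiv:2010.08990.}

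The original proof starts by showing that an optimum exists. It then modifies candidate distributions to remove negative virtual values and ironing, changes variables by solving a differential equation and passing to a limit, and uses an Euler--Lagrange equation to reduce the problem to three parameters. The two resulting constrained programs are solved separately, case by case.

Later work treats special cases or neighboring problems. For two buyers, \citet{BT} and \citet{Zhang} certify the seller-worst revenue by constructing a second-price auction with a random reserve that guarantees it. \citet{BCTYZ} give such certificates for every $n$, by pointwise minimization of a Lagrangian, but they fix the expectation of an order statistic rather than the mean. These arguments concern revenue only. \citet{BHM24} study the buyers' surplus in the harder setting of a general prior, and obtain a generalized Pareto distribution with full disclosure at either end. We use none of these results.

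Several of our ingredients are borrowed. Ironing in quantile space is due to \citet{Myerson}, and its reading as marginal revenue to \citet{BR}. The linearity of auction payoffs in quantile space is exploited by \citet{KMS}, \citet{BHMSW}, and \citet{BHM26}. Bounding a distribution by a Pareto distribution is the idea of \citet{RS}. From \citet{CY} we take the distribution of virtual values as the working variable: our Lemma \ref{envelope} is an inequality version of their Lemma 6, and the polynomial in our Lemma \ref{shape} also appears in their Lemma 9.

The simplification comes from the order of the steps. We attach a multiplier $\lambda$ to the mean constraint \emph{before} restricting the distribution in any way. Each quantile of the signal then carries a weight of known sign. Where the weight is negative, we bound the signal below by zero. Where it is positive, we bound the signal above by an average of equal-revenue quantile functions. This one step covers exclusion, ironing, and the size of the atom at zero, and it leaves only an explicit function $h_\lambda$ on $[0,1]$ to maximize. The three regimes appear in order as $\lambda$ rises to a critical value $\bar\lambda$; see Table \ref{regimes}.

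\begin{table}[ht]
\centering
\caption{The multiplier and the three regimes}
\label{regimes}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Multiplier & Maximizers of $h_\lambda$ & Atom at zero & Low virtual value\\
\hline
$\lambda<0$ & one interior point & Yes & $k=0$\\
$0\le\lambda<\bar\lambda$ & one interior point & No & $k=0$\\
$\lambda=\bar\lambda$ (for $n\ge3$) & $0$ and one interior point & No & any $k\in[0,1)$\\
\hline
\end{tabular}
\end{table}

Section \ref{model} sets up the problem, Section \ref{results} states the theorems, and Section \ref{solution} proves them in full. Section \ref{asym} extends the seller-worst result to asymmetric signals. Section \ref{discussion} comments on the scope of the method, and Section \ref{conclusion} concludes. Appendix \ref{omitted} computes the thresholds and the limit with many buyers.

\section{Model}\label{model}

There are $n\ge1$ buyers with independent values in $\{0,1\}$, each with mean $p\in(0,1)$. The object is worth nothing to the seller. We write $z^+=\max\{z,0\}$.

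\subsection{Information structure}

We identify a signal with the posterior mean that it induces. A symmetric information structure is then a distribution $G$ on $[0,1]$ with mean $p$, from which the signals are drawn independently. Atoms, gaps, and irregularity are all allowed. Let $Q:(0,1)\to[0,1]$ be the quantile function of $G$, so that a signal is $Q(u)$ with $u$ uniform. Quantile functions that agree almost everywhere describe the same distribution.

\subsection{Information design problem}

Let $\bar R$ be the least concave majorant of the revenue curve $R(u)=(1-u)Q(u)$ on $(0,1)$. The \emph{ironed virtual value} at quantile $u$ is $\varphi(u)=-\bar R'(u)$, with the left derivative taken at kinks.\footnote{\citet{CY}, following \citet{MS}, convexify a constant minus $x(1-G(x))$ as a function of $G(x)$. This is the same construction, except possibly for the size of negative virtual values, which plays no role. On the quantile interval of an atom, $R$ is affine and hence so is $\bar R$. Thus $\varphi$ is almost everywhere a function of the signal.} It is nondecreasing. Since $0\le\bar R(u)\le1-u$, we have
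\begin{equation}\label{ironing}
(1-u)Q(u)\le\bar R(u)=\int_u^1\varphi(z)\dd z
\qquad\text{and}\qquad \varphi\le1 .
\end{equation}

As in \citet{CY}, the seller runs the optimal auction that breaks ties in favor of total surplus. A buyer with the highest signal wins if his ironed virtual value is nonnegative, and otherwise the object is unsold. Revenue is the expected virtual value of the winner. The highest of $n$ quantiles has density $nu^{n-1}$, so total surplus and revenue are
\[
S(G)=\int_{\{\varphi\ge0\}}Q(u)\,nu^{n-1}\dd u,
\qquad
\Pi(G)=\int_0^1\varphi^+(u)\,nu^{n-1}\dd u .
\]
For a fixed weight $\alpha\in[0,1]$, the designer solves
\begin{equation}\label{problem}
\max_G\ W(G)\equiv\alpha S(G)-\Pi(G)
\qquad\text{s.t.}\qquad\int_0^1Q(u)\dd u=p .
\end{equation}
A solution is \emph{seller-worst} if $\alpha=0$ and \emph{buyer-optimal} if $\alpha=1$.

\section{Main results}\label{results}

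For $0\le\theta_0<1$ and $0\le k<y<1$, define the truncated Pareto distribution with mass $\theta_0$ at zero by
\[
G[\theta_0,k,y](x)=
\begin{cases}
\theta_0, & \text{if }x\in[0,y);\\[2pt]
1-\dfrac{(y-k)(1-\theta_0)}{x-k}, & \text{if }x\in[y,1);\\[6pt]
1, & \text{if }x=1.
\end{cases}
\]
The results in this section are due to \citet{CY}. We begin with the seller-worst problem.

\begin{theorem}\label{seller}
For each $n$ there is a threshold $p_s\in(0,1]$ with the following property. For every $p\in(0,1)$, exactly one symmetric information structure is seller-worst, and it has the form $G_s=G[0,k_s,x_s]$. Here (i) $k_s=0$ if $p\le p_s$; and (ii) $k_s=(p-p_s)/(1-p_s)>0$ if $p>p_s$.
\end{theorem}

The buyer-optimal problem has one more regime.

\begin{theorem}\label{buyer}
For each $n$ there are thresholds $0\le r_b<p_b\le1$ with the following property. For every $p\in(0,1)$, exactly one symmetric information structure is buyer-optimal, and it has the form $G_b=G[\theta_0,k_b,x_b]$. Here (i) $\theta_0>0$ and $k_b=0$ if $p<r_b$; (ii) $\theta_0=k_b=0$ if $r_b\le p\le p_b$; and (iii) $\theta_0=0$ and $k_b=(p-p_b)/(1-p_b)>0$ if $p>p_b$.
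\end{theorem}

The proof also yields Chen and Yang's equations for the thresholds. Let
\[
c(t)=\int_0^t\frac{t-u}{1-u}\dd u=t+(1-t)\log(1-t),
\qquad
\sigma(t)=\int_0^t\frac{u^{n-1}}{1-u}\dd u=\sum_{i\ge n}\frac{t^i}{i}.
\]
The function $c$ increases strictly from $c(0)=0$ to $c(1)=1$.

\begin{proposition}\label{thresholds}
(i) If $n\le2$, then $p_s=p_b=1$. If $n\ge3$, then $p_s=1-c(\theta_s)<p_b=1-c(\theta_b)$, where $\theta_s$ and $\theta_b$ are the unique roots in $(0,1)$ of
\[
nc(t)+t\log(1-t)=0\qquad\text{and}\qquad t^{n-1}c(t)-t\sigma(t)=0,
\]
respectively. (ii) If $n=1$, then $r_b=0$. If $n\ge2$, then $r_b=1-c(\theta_r)$, where $\theta_r$ is the unique root in $(0,1)$ of $\sigma(t)=t^{n-1}$.
\end{proposition}

\begin{corollary}\label{limit}
For fixed $p$, both $G_s$ and $G_b$ converge weakly to the point mass at $p$ as $n\to\infty$.
\end{corollary}

\section{The solution}\label{solution}

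We prove Theorems \ref{seller} and \ref{buyer} together, in three steps.
\begin{enumerate}
\item We bound every quantile function by an average of equal-revenue quantile functions, and count the maximizers of $h_\lambda$ (Lemmas \ref{envelope} and \ref{shape}).
\item We show that an interior maximizer of $h_\lambda$ gives a distribution that is uniquely optimal for its own mean (Lemma \ref{verify}).
\item We vary $\lambda$ so as to reach every mean.
\end{enumerate}

\subsection{Preliminary lemmas}

For $t\in[0,1]$, let
\[
e_t(u)=\min\Bigl\{1,\frac{1-t}{1-u}\Bigr\}=1-\frac{(t-u)^+}{1-u}.
\]
This is the quantile function of the equal-revenue distribution with mass $1-t$ at $1$. Its mean is $1-c(t)$, and $e_0\equiv1$. Given $G$, let $F(s)=\Pr(\varphi\le s)$ be the distribution of the ironed virtual value.

\begin{lemma}\label{envelope}
For every distribution $G$ on $[0,1]$,
\[
\Pi(G)=1-\int_0^1F(s)^n\dd s
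\qquad\text{and}\qquad
Q(u)\le\bar Q(u)\equiv\int_0^1e_{F(s)}(u)\dd s .
\]
\end{lemma}

\begin{proof}
Since $\varphi\le1$, we have $\varphi^+=\int_0^1\mathbf 1\{\varphi>s\}\dd s$. Since $\varphi$ is nondecreasing, the set $\{\varphi>s\}$ is the interval $(F(s),1)$, up to an endpoint. Integrating against $nu^{n-1}$ gives the formula for $\Pi$. Integrating over $(u,1)$ and using \eqref{ironing} gives
\[
(1-u)Q(u)\le\int_u^1\varphi^+(z)\dd z=\int_0^1\min\{1-u,\,1-F(s)\}\dd s .\qedhere
\]
\end{proof}

For $\lambda\ge-\alpha n$ and $t\in[0,1]$, define
\[
w_\lambda(u)=\alpha nu^{n-1}+\lambda,
\qquad
h_\lambda(t)=t^n-\int_0^t\frac{t-u}{1-u}\,w_\lambda^+(u)\dd u .
\]
The function $h_\lambda(t)$ is jointly continuous and nonincreasing in $\lambda$, and $h_\lambda(0)=0$. For $\lambda>-\alpha n$, there is a point $a(\lambda)\in[0,1)$ such that $w_\lambda<0$ on $(0,a(\lambda))$ and $w_\lambda>0$ on $(a(\lambda),1)$. It is continuous and nonincreasing in $\lambda$. Explicitly, $a(\lambda)=(-\lambda/(\alpha n))^{1/(n-1)}$ if $n\ge2$ and $\lambda<0$, and $a(\lambda)=0$ otherwise.

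\begin{lemma}\label{shape}
Let $\lambda>-\alpha n$. Then $h_\lambda'$ has at most two zeros in $(0,1)$, and at most one if $n\le2$. Moreover, $h_\lambda$ has at most one maximizer other than $0$, and any such maximizer lies in $(a(\lambda),1)$.
\end{lemma}

\begin{proof}
Differentiating gives
\begin{equation}\label{derivative}
h_\lambda'(t)=nt^{n-1}-\int_0^t\frac{w_\lambda^+(u)}{1-u}\dd u,
\qquad
h_\lambda''(t)=n(n-1)t^{n-2}-\frac{w_\lambda^+(t)}{1-t}.
\end{equation}
If $n=1$, then $h_\lambda''<0$, so $h_\lambda'$ has at most one zero. If $n\ge2$, then a zero $t\in(0,1)$ of $h_\lambda''$ must have $w_\lambda(t)>0$, so it is a root of
\[
n(n-1+\alpha)\,t^{n-1}-n(n-1)\,t^{n-2}+\lambda .
\]
This polynomial has at most two positive roots by Descartes' rule of signs, and at most one if $n=2$. Since $h_\lambda'(0)=0$, Rolle's theorem gives the same bounds for the zeros of $h_\lambda'$ in $(0,1)$.

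Two interior maximizers would have a third critical point between them, so there is at most one. Finally, $h_\lambda'>0$ on $(0,a(\lambda)]$, and $h_\lambda'(t)\to-\infty$ as $t\uparrow1$ because $w_\lambda(1)>0$.
\end{proof}

\subsection{The upper bound and the case of equality}

\begin{lemma}\label{verify}
Let $\lambda>-\alpha n$ and $a=a(\lambda)$, and suppose that $\theta\in(0,1)$ maximizes $h_\lambda$. Take $k=0$ if $h_\lambda(\theta)>0$, and any $k\in[0,1)$ if $h_\lambda(\theta)=0$. Then the distribution $G^*$ with quantile function
\begin{equation}\label{candidate}
Q^*(u)=\mathbf 1\{u>a\}\,\bigl(k+(1-k)e_\theta(u)\bigr)
\end{equation}
is the unique maximizer of $W$ among distributions on $[0,1]$ with the same mean. It equals $G[a,k,y]$, where $y=k+(1-k)(1-\theta)/(1-a)$.
\end{lemma}

\begin{proof}
By Lemma \ref{shape}, $\theta>a$, and inverting \eqref{candidate} gives the last assertion. Put $C=\int_0^1w_\lambda^+\dd u-1$. For any $G$, the inequality $Q\ge0$ and Lemma \ref{envelope} give
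\begin{align}
W(G)+\lambda\int_0^1Q\dd u
&\le\int_0^1w_\lambda Q\dd u-\Pi(G)\label{one}\\
&\le\int_0^1w_\lambda^+\bar Q\dd u-\Pi(G)
=C+\int_0^1h_\lambda(F(s))\dd s\label{two}\\
&\le C+h_\lambda(\theta).\label{three}
\end{align}

\emph{The bound is attained at $G^*$.} If $a>0$, then $h_\lambda(\theta)\ge h_\lambda(a)=a^n>0$, so $k=0$. The revenue curve of $G^*$ is zero on $(0,a)$, and has slope $-k$ on $(a,\theta)$ and slope $-1$ on $(\theta,1)$. Its concave majorant differs from it only on $(0,a]$, where the majorant is the rising chord $(1-\theta)u/a$. Hence $\varphi$ is negative on $(0,a)$, equals $k$ on $(a,\theta)$, and equals $1$ on $(\theta,1)$.

Only zero signals are excluded, so \eqref{one} is an equality. Since $a=0$ whenever $k>0$, we have $F=0$ on $(0,k)$ and $F=\theta$ on $(k,1)$. Thus $\bar Q=k+(1-k)e_\theta$, and \eqref{two} is an equality. So is \eqref{three}, because $h_\lambda(0)=h_\lambda(\theta)$ whenever $k>0$.

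\emph{Uniqueness.} Suppose that $G$ has the same mean as $G^*$ and that $W(G)\ge W(G^*)$. Then \eqref{one}--\eqref{three} are equalities for $G$. By \eqref{three} and Lemma \ref{shape}, $F(s)\in\{0,\theta\}$ for almost every $s\in(0,1)$. Since $F$ is nondecreasing, it equals $0$ on $(0,k')$ and $\theta$ on $(k',1)$ for some $k'\in[0,1]$. By \eqref{two}, $Q=0$ almost everywhere on $(0,a)$ and $Q=\bar Q$ almost everywhere on $(a,1)$. So $Q$ is given by \eqref{candidate} with $k'$ in place of $k$. The mean of \eqref{candidate} is strictly increasing in $k$ because $\theta>a$. Therefore $k'=k$.
\end{proof}

\subsection{Proof of Theorems \ref{seller} and \ref{buyer}}\label{sweep}

Directly from the definition of $h_\lambda$, and since $(t-u)/(1-u)\le t$,
\begin{equation}\label{positive}
h_\lambda=h_0-\lambda c\quad\text{for }\lambda\ge0,
\qquad\text{and}\qquad
t^n(1-t)\le h_0(t)\le t^n .
\end{equation}
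The value $\max_th_\lambda(t)$ is nonnegative, continuous and nonincreasing in $\lambda$, and positive at $\lambda=0$. Hence there is $\bar\lambda\in(0,\infty]$ such that it is positive exactly when $\lambda<\bar\lambda$.

\medskip\noindent\emph{Multipliers below $\bar\lambda$.} For $-\alpha n<\lambda<\bar\lambda$, the point $0$ is not a maximizer. By Lemma \ref{shape}, $h_\lambda$ has a unique maximizer $\theta(\lambda)\in(a(\lambda),1)$. Being unique, it is continuous in $\lambda$. It tends to $1$ as $\lambda\downarrow-\alpha n$, because $h_{-\alpha n}(t)=t^n$.

The maximizer is also strictly decreasing. Indeed, if $\lambda<\mu$, then \eqref{derivative} shows that $h_\lambda'\ge h_\mu'$ on $(0,1)$, which gives $\theta(\lambda)\ge\theta(\mu)$. Since $\theta(\mu)>a(\mu)$, it also shows that $h_\lambda'(\theta(\mu))>h_\mu'(\theta(\mu))=0$, which rules out equality.

Let $\bar\theta=\lim_{\lambda\uparrow\bar\lambda}\theta(\lambda)$ and $\bar p=1-c(\bar\theta)$. Recall that $a(\lambda)=0$ for $\lambda>0$. It follows that the mean
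\[
P(\lambda)=\int_{a(\lambda)}^1e_{\theta(\lambda)}(u)\dd u
\]
increases strictly and continuously from $0$ to $\bar p$. Lemma \ref{verify} therefore gives the unique solution of \eqref{problem} for every $p\in(0,\bar p)$. It has $k=0$ and mass $\theta_0=a(\lambda)$ at zero. Set $r=P(0)$ if $\alpha>0$ and $n\ge2$, and $r=0$ otherwise. Then $r<\bar p$, and by the formula for $a(\lambda)$, we have $\theta_0>0$ exactly when $p<r$.

\medskip\noindent\emph{The multiplier $\bar\lambda$.} If $\bar\theta=0$, then $\bar p=1$ and every mean is covered. Suppose that $\bar\theta>0$. For $0<\lambda<\bar\lambda$, \eqref{positive} gives $\lambda c(\bar\theta)\le\lambda c(\theta(\lambda))<1$, so $\bar\lambda$ is finite. By continuity, $\bar\theta$ maximizes $h_{\bar\lambda}$, and by the definition of $\bar\lambda$ the maximum is zero. Lemma \ref{verify} now applies with $a=0$ and every $k\in[0,1)$. The mean of \eqref{candidate} is $k+(1-k)\bar p$. Hence each $p\in[\bar p,1)$ has a unique solution, with $\theta_0=0$ and $k=(p-\bar p)/(1-\bar p)$.

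\medskip
Taking $\alpha=0$ and $p_s=\bar p$ proves Theorem \ref{seller}. Taking $\alpha=1$ and $(r_b,p_b)=(r,\bar p)$ proves Theorem \ref{buyer}.\qed

\section{Asymmetric information structures}\label{asym}

Theorem 3 of \citet{CY} says that asymmetry does not help a designer who minimizes revenue. Like them, we use the inequality of arithmetic and geometric means. Applying it to $n$th powers avoids having to construct a new feasible distribution.

\begin{theorem}
Among all profiles $(G_1,\dots,G_n)$ of independent signal distributions on $[0,1]$, each with mean $p$, the profile $(G_s,\dots,G_s)$ is the unique minimizer of the seller's optimal revenue.
\end{theorem}

\begin{proof}
Let $F_i$ be the distribution of buyer $i$'s ironed virtual value $\varphi_i$. The optimal revenue is
\[
\mathbb E\bigl[\max_i\varphi_i^+\bigr]
=1-\int_0^1\prod_{i=1}^nF_i(s)\dd s
\ge1-\int_0^1\frac1n\sum_{i=1}^nF_i(s)^n\dd s
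=\frac1n\sum_{i=1}^n\Pi(G_i)\ge\Pi(G_s).
\]
By Theorem \ref{seller}, equality holds throughout if and only if $G_i=G_s$ for all $i$.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{Why the two solutions differ}

Section \ref{solution} applies to every $\alpha\in[0,1]$, and it shows where the atom at zero comes from. Raising the signal at quantile $u$ adds to the expected highest signal at the rate $nu^{n-1}$. When $\lambda<0$, the mean is a scarce resource with price $-\lambda$, and the designer spends none of it on quantiles with $\alpha nu^{n-1}<-\lambda$. If $\alpha=0$ or $n=1$, all quantiles carry the same positive weight, so no atom arises. For $n=1$ we also have $k=0$, and we recover the equal-revenue distribution of \citet{RS}.

\subsection{Continuous prior distributions}

With a binary prior, feasibility is a single linear constraint, which is why one multiplier suffices. A general prior imposes a continuum of majorization constraints. Lemma \ref{envelope} still holds, but the multiplier becomes a function of $u$ and the root count in Lemma \ref{shape} no longer applies. We make no claim about that problem and refer to \citet{BHM24}.

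\section{Conclusion}\label{conclusion}

Both characterizations of \citet{CY} follow from the chain of inequalities \eqref{one}--\eqref{three}, which holds for every signal distribution. Existence, uniqueness, and regularity away from zero are read off from its case of equality. The thresholds are the means at which the multiplier crosses zero and reaches its critical value.

\appendix
\section{Omitted proofs}\label{omitted}

We keep the notation of Section \ref{sweep}. Theorems \ref{seller} and \ref{buyer} do not depend on this appendix.

\subsection{Proof of Proposition \ref{thresholds}}

\begin{proof}
(i) If $\bar\theta>0$, then $h_{\bar\lambda}'$ vanishes at $\bar\theta$ and, by Rolle's theorem, somewhere in $(0,\bar\theta)$. Lemma \ref{shape} rules this out for $n\le2$, so in that case $\bar p=1$.

Let $n\ge3$ and $\rho=h_0/c$. Since $c(t)\ge t^2/2$, \eqref{positive} gives $0<\rho(t)\le2t^{n-2}$ on $(0,1)$. For $0<\lambda<\bar\lambda$, we have $\lambda<\rho(\theta(\lambda))\le2\theta(\lambda)^{n-2}$. Hence
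\begin{equation}\label{lower}
2\bar\theta^{\,n-2}\ge\bar\lambda>0 .
\end{equation}
So $\bar\theta>0$, and $h_{\bar\lambda}\le0$ with equality only at $0$ and $\bar\theta$. That is, $\bar\theta$ is the unique maximizer of $\rho$, and $\rho(\bar\theta)=\bar\lambda$.

It is also the only critical point of $\rho$ in $(0,1)$. To see this, let $\rho'(t)=0$ and put $\lambda=\rho(t)$, so that $h_\lambda(0)=h_\lambda(t)=h_\lambda'(t)=0$. By Rolle's theorem and Lemma \ref{shape}, $h_\lambda'$ has exactly one zero in $(0,t)$ and none in $(t,1)$. Thus $h_\lambda$ has no zero in $(0,t)$, and it is negative there because $\rho(0^+)=0$. It decreases on $(t,1)$ because $h_\lambda'(1^-)=-\infty$. Therefore $h_\lambda\le0$, so $t$ maximizes $\rho$ and $t=\bar\theta$.

We now write out the equation $\rho'=0$, using $c'=-\log(1-t)$ and $c+(1-t)c'=t$. We have $h_0=t^n$ if $\alpha=0$, and $h_0=n(1-t)\sigma$ if $\alpha=1$. Hence
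\[
h_0'c-h_0c'=
\begin{cases}
t^{n-1}\bigl(nc+t\log(1-t)\bigr), & \text{if }\alpha=0;\\
n\bigl(t^{n-1}c-t\sigma\bigr), & \text{if }\alpha=1.
\end{cases}
\]
This gives the stated equations.

To compare their roots, write $\rho_s$ and $\rho_b$ for $\rho$ at $\alpha=0$ and $\alpha=1$. Substituting $u=tz$ in $\sigma$ gives $\rho_b=g\rho_s$, where
\[
g(t)=\int_0^1\frac{1-t}{1-tz}\,nz^{n-1}\dd z
\]
is positive and has a negative derivative on $(0,1)$. Hence $\rho_b(t)<\rho_b(\theta_s)$ for $t>\theta_s$, and $\rho_b'(\theta_s)<0$. It follows that $\theta_b<\theta_s$, that is, $p_s<p_b$.

(ii) For $n=1$ we set $r_b=0$ in Section \ref{sweep}. For $n\ge2$ and $\alpha=1$, we have $r_b=P(0)=1-c(\theta(0))$, and $\theta(0)$ is a zero of $h_0'=n(t^{n-1}-\sigma)$. There is only one such zero in $(0,1)$, because $\sigma(t)/t^{n-1}=\sum_{j\ge1}t^j/(n-1+j)$ is strictly increasing.
\end{proof}

\subsection{Proof of Corollary \ref{limit}}

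\begin{proof}
Let $n\ge3$. Since $c\le1$, \eqref{positive} gives
\[
\bar\lambda=\max\rho\ge h_0(1-1/n)\ge\frac{(1-1/n)^n}{n}\ge\frac1{4n}.
\]
By \eqref{lower}, $\bar\theta\ge(8n)^{-1/(n-2)}\to1$, so $\bar p\to0$. For large $n$, the solution is therefore supported on $[k,1]$ with $k=(p-\bar p)/(1-\bar p)\to p$. Its mean is $p$, so $\mathbb E|x-p|=2\,\mathbb E(p-x)^+\le2(p-k)\to0$.
\end{proof}

\end{document}
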